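\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\ind}{\mathbf 1}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\gp}{\hat g_{\mathrm{proto}}}

\title{Sharp convergence rates for the Proto-NN rule:\\ from small Voronoi cells to margin conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the order of the error of Proto-NN, the rule that averages $n$ responses over the Voronoi cells of $m$ random prototypes. For Lipschitz regression in $\R^d$, under the assumptions of Bettinger, Portier and Saumard, we show that the pointwise error at confidence $1-\delta$ is at most of order $\delta^{-1/4}\sqrt{m/n}+(\log(2/\delta)/m)^{1/d}$, and that $\delta^{-1/4}$ becomes $\delta^{-1/(2d+4)}$ at interior points. The previous bound had $\delta^{-d/2}$ and two further logarithms. Both new bounds are matched by lower bounds, and they give the minimax rate $n^{-1/(d+2)}$ in root mean square at every point. For classification in metric spaces, we obtain the exact worst-case rate under the conditions of Gy\"orfi and Weiss. Proto-NN matches the rate of $k$-NN if and only if the margin exponent is smaller than $1$. In particular, a conjecture of Gy\"orfi, Kroll and Walk fails for every margin exponent $\alpha\ge1$.
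\end{abstract}

\section{Introduction}

Prototype rules replace a training sample by a small set of labeled points and predict with the label of the nearest one. Among the simplest is \textit{Proto-NN} \cite{GW}. One draws $m$ prototypes from the distribution of the covariate, independently of the $n$ observations, and then averages the responses, or takes a majority vote, in each Voronoi cell. The resulting classifier is universally consistent in every separable metric space, which is not the case for $k$-NN. Its rate of convergence was left open in \cite{GW}. The difficulty is that nothing prevents a cell from being small, and a small cell contains few observations. The related rule OptiNet avoids this by keeping its prototypes apart \cite{KW}.

\smallskip
\noindent\textit{State of the art for pointwise regression.} Bettinger, Portier and Saumard \cite[Theorem 15]{BPS} obtained the first pointwise bound. For a Lipschitz regression function and a design satisfying the strong density assumption in $\R^d$, they show that the error at a point is, with probability at least $1-5\delta$, at most of order
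\begin{equation}\label{old}
\sqrt{\frac{\log(1/\delta)}{\delta^{d}}\,\frac mn}+\Big(\frac{\log(m/\delta)}{m}\Big)^{1/d},
\qquad\text{provided that}\quad \frac nm\gtrsim\frac{\log(1/\delta)}{\delta^d}.
\end{equation}
This gives the minimax rate up to a power of $\log n$. The dependence on $\delta$ deteriorates with the dimension and is not integrable when $d\ge2$. The authors expected that it could not be much improved. On the geometric side, limit laws for the mass of a Voronoi cell are given in \cite{DGLW,GC}. Cells with a very small circumradius are studied for Poisson prototypes in \cite{CC,PS}; they are asymptotically simplices \cite{CC}. These results do not bound the lower tail of the mass at a fixed sample size, since a cell of small mass may be long and thin or may be cut by the boundary of the support.

\smallskip
\noindent\textit{State of the art for classification.} The question of \cite{GW} is posed in a metric space, under a margin condition with exponent $\alpha$ and a generalized Lipschitz condition with modulus $h$. Gy\"orfi, Kroll and Walk \cite[Theorem 1]{GKW} proved that the excess risk of the binary rule is $O(h(1/m)^{1+\alpha}+\sqrt{m/n})$ when $h^{1+\alpha}$ is concave. They conjectured \cite[Remark 1]{GKW} the bound
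\begin{equation}\label{conj}
O\big(h(2/m)^{1+\alpha}\big)+O\big((m/n)^{(1+\alpha)/2}\big),
\end{equation}
which would put Proto-NN on a par with $k$-NN \cite{CD,GW}.

\smallskip
We give matching upper and lower bounds in both settings.

\smallskip
\noindent\textbf{(i)} Under the assumptions of \cite{BPS}, the cell containing a given point has mass at most $t/m$ with probability $O(t^a)$. Here $a=2$ uniformly over the support and $a=d+2$ at interior points. Neither exponent can be increased (Proposition \ref{small}). The exponent obtained in \cite{BPS} is $1/d$.

\smallskip
\noindent\textbf{(ii)} We replace \eqref{old} by
\[
\delta^{-1/(2a)}\sqrt{\frac mn}+\Big(\frac{\log(2/\delta)}{m}\Big)^{1/d},
\qquad\text{provided that}\quad \frac nm\gtrsim\delta^{-1/a}
\]
(Theorem \ref{main}). Both terms and the proviso are sharp (Theorem \ref{lower}). The dependence on $\delta$ is therefore polynomial, as anticipated in \cite{BPS}, but it does not deteriorate with $d$, and at interior points it improves. The minimax rate follows, with no logarithm, for all moments of order less than $2a$ (Corollary \ref{moments}).

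\smallskip
\noindent\textbf{(iii)} Under the conditions of \cite{GW}, the estimation term of the excess risk is, in the worst case, of order $(m/n)^{(1+\alpha)/2}$ if $\alpha<1$, of order $(m/n)\log(en/m)$ if $\alpha=1$, and of order $m/n$ if $\alpha>1$ (Theorems \ref{clup} and \ref{cllow}). Thus \eqref{conj} holds under these conditions when $\alpha<1$, and it fails, for a single fixed distribution, whenever $\alpha\ge1$.

\smallskip
Section \ref{s2} reduces pointwise estimation to a small-cell estimate. Section \ref{s3} treats Proto-NN in $\R^d$, and Section \ref{s4} treats classification in metric spaces. The proofs and the technical lemmas follow the references.

\section{A deviation bound driven by small cells}\label{s2}

Let $(X,Y)\in\R^d\times\R$ and $g(x)=\EE[Y\mid X=x]$. Write $\mu$ for the law of $X$ and $S_X$ for its support. We denote by $\|\cdot\|$ the Euclidean norm, by $B(x,r)$ and $\bar B(x,r)$ the open and closed balls, by $\lambda$ the Lebesgue measure, and by $V_d$ the volume of the unit ball. We keep the assumptions of \cite{BPS} and their names.

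\begin{itemize}[leftmargin=3.5em]
\item[(D)] The observations $(X_i,Y_i)_{i\le n}$ are independent copies of $(X,Y)$.
\item[(E)] The noise $\varepsilon=Y-g(X)$ satisfies $\EE[e^{u\varepsilon}\mid X]\le e^{u^2\sigma^2/2}$ for all $u\in\R$.
\item[(L)] The function $g$ is $L$-Lipschitz on $S_X$.
\end{itemize}
For $V\subset S_X$, let $L(V)\le L$ be the Lipschitz constant of $g$ on $V$. Given a partition $\V$ of $S_X$, let $\V(x)$ be the cell containing $x$, and set
\[
N=\sum_{i=1}^n\ind_{\V(x)}(X_i),\qquad
\hat g_\V(x)=\frac1N\sum_{i=1}^nY_i\ind_{\V(x)}(X_i),\qquad
\rad(x)=\sup_{y\in\V(x)}\|y-x\|,
\]
with $0/0=0$. The next result is a variant of \cite[Corollary 2]{BPS}. Averaging over the mass of the cell, instead of bounding it on an event, saves a logarithm.

\begin{theorem}\label{device}
Assume (D), (E) and (L). Let $x\in S_X$ and let $\V$ be a random partition independent of the observations. Suppose that, for some $m,A,a>0$,
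\begin{equation}\label{tail}
\PP\big(m\,\mu(\V(x))\le t\big)\le At^a\qquad\text{for all }t>0.
\end{equation}
Set $A_0=2(2A\Gamma(a+1))^{1/a}$. If $\delta\in(0,1)$ and $n\ge A_0m\delta^{-1/a}$, then with probability at least $1-\delta$,
\[
|\hat g_\V(x)-g(x)|\le\sigma\sqrt{\frac{2A_0}{\delta^{1/a}}\,\frac mn}+L(\V(x))\rad(x).
\]
\end{theorem}

\section{Proto-NN in Euclidean space}\label{s3}

\subsection{Background}

From now on $\V$ is the Voronoi partition generated by prototypes $Z_1,\dots,Z_m$, with ties broken by index, and $\gp=\hat g_\V$.

\begin{itemize}[leftmargin=3.5em]
\item[(DZ)] The prototypes are independent with law $\mu$, and are independent of the observations.
\item[(XZ)] The support has diameter at most $D$. There are $c_d,T_0>0$ such that $\lambda(S_X\cap B(y,r))\ge c_d\lambda(B(y,r))$ for all $y\in S_X$ and $r\le T_0$. The law $\mu$ has a density $f$ with $0<b\le f\le M$ on $S_X$.
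\end{itemize}
Under (XZ) there are $c_1,c_2>0$ such that
\begin{equation}\label{ahl}
\mu(B(y,r))\ge c_1r^d\quad(y\in S_X,\ r\le D),\qquad
\mu(B(y,r))\le c_2r^d\quad(y\in\R^d,\ r>0).
\end{equation}
We distinguish the following cases, the last being an instance of the first.
\begin{center}
\begin{tabular}{lll}
\textit{general case}: & $x$ is any point of $S_X$, & $a=2$;\\
\textit{interior case}: & $B(x,r_0)\subset S_X$ for some $r_0>0$, & $a=d+2$;\\
\textit{corner case}: & $S_X=[0,1]^d$ and $x=0$, & $a=2$.
\end{tabular}
\end{center}
In this section and its proofs, $c$ and $C$ are positive constants that may change from line to line. They depend only on $d$, on the constants in (XZ) and, in the interior case, on $r_0$. We assume throughout the section that $m\ge d+2$, which is weaker than the condition on $m$ in \cite[Theorem 15]{BPS}.

\subsection{The cell of a point}

\begin{proposition}\label{small}
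Assume (DZ) and (XZ). In the general case and in the interior case,
\[
\PP\big(m\,\mu(\V(x))\le t\big)\le Ct^a\qquad\text{for all }t>0.
\]
In the corner case and in the interior case, this probability is at least $ct^a$ for all $t\in(0,1]$.
\end{proposition}

The exponent counts the prototypes that must crowd around $x$. Two of them can cut off a corner, whereas an interior cell needs a nucleus and $d+1$ neighbors. The content of the proposition is that elongated cells and irregular supports offer no cheaper way of producing a small cell.

\begin{proposition}\label{radius}
Assume (DZ) and (XZ). For all $x\in S_X$ and $r>0$, we have $\PP(\rad(x)>r)\le Ce^{-cmr^d}$.
\end{proposition}

Together, the two propositions give $\diam(\V(x))^d\le C\delta^{-1/a}\log(2/\delta)\,\lambda(\V(x))$ with probability at least $1-\delta$. The cell is thus shape-regular in the sense of \cite{BPS0}, with a constant that does not depend on $m$.

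\subsection{Upper and lower bounds}

Our main result is expressed through the quantity
\[
\mathcal R(\delta)=\frac{\sigma}{\delta^{1/(2a)}}\sqrt{\frac mn}+L\min\Big(1,\frac{\log(2/\delta)}m\Big)^{1/d}.
\]

\begin{theorem}\label{main}
Assume (D), (E), (L), (DZ) and (XZ), and consider the general case or the interior case. If $\delta\in(0,1)$ and $n\ge Cm\delta^{-1/a}$, then with probability at least $1-\delta$,
\[
|\gp(x)-g(x)|\le C\,\mathcal R(\delta).
\]
In this bound, $L$ may be replaced by $L(\V(x))$.
\end{theorem}

When $n\delta^{1/a}\ge C\log(2/\delta)$, the choice $m=\lceil(n\delta^{1/a})^{d/(d+2)}\log(2/\delta)^{2/(d+2)}\rceil$ is admissible and gives
\[
|\gp(x)-g(x)|\le C(\sigma+L)\Big(\frac{\log(2/\delta)}{n\,\delta^{1/a}}\Big)^{1/(d+2)}.
\]
In \cite[Corollary 16]{BPS}, the fraction in parentheses is $\log(1/\delta)\log(12n/\delta)/(n\delta^d)$. The next theorem shows that no further gain is possible.

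\begin{theorem}\label{lower}
Assume (D), (DZ) and (XZ), and consider the corner case or the interior case. Let $Y=g_0+L\|X-x\|+\sigma\xi$, where $g_0\in\R$ and $\xi$ is standard normal and independent of $X$.
\begin{enumerate}[label=(\alph*)]
\item If $0<\delta\le c$ and $n\ge m\delta^{-1/a}$, then $|\gp(x)-g(x)|\ge c\,\mathcal R(\delta)$ with probability at least $\delta$.
\item If $n\ge m$, then $|\gp(x)-g(x)|=|g_0|$ with probability at least $c(m/n)^a$.
\end{enumerate}
\end{theorem}

Since $g_0$ is arbitrary, part (b) shows that the condition on $n/m$ in Theorem \ref{main} is necessary up to the constant. The exponent $d+2$ is exact at every interior point of every admissible design. The exponent $2$ is exact as a worst case; a particular boundary point may have a larger one.

\begin{corollary}\label{moments}
Under the assumptions of Theorem \ref{main}, for $0<q<2a$ and $n\ge m$,
\[
\EE|\gp(x)-g(x)|^q\le C_q\Big\{\sigma^q\Big(\frac mn\Big)^{q/2}+\frac{L^q}{m^{q/d}}+|g(x)|^q\Big(\frac mn\Big)^a\Big\}.
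\]
In particular, if $m\asymp n^{d/(d+2)}$, then $\sup_{x\in S_X}\EE|\gp(x)-g(x)|^2=O(n^{-2/(d+2)})$. The range of $q$ is sharp: in the setting of Theorem \ref{lower}, the moment of order $2a$ is at least $c\,\sigma^{2a}(m/n)^a\log(n/m)$ when $n\ge Cm$.
\end{corollary}

\section{Proto-NN in metric spaces}\label{s4}

Now let $X$ take values in a separable metric space $(\mathcal X,\rho)$ and let $Y\in\{1,\dots,K\}$. We keep (D) and (DZ). Proto-NN assigns to each cell the most frequent label among its observations, taking the smallest label in case of a tie. Let $\mathcal E_{n,m}$ be its expected error probability minus the Bayes error. Write $P_j(x)=\PP(Y=j\mid X=x)$, and let $\Delta(x)$ be the difference between the two largest of these numbers. The conditions of \cite{GW} are as follows.

\begin{itemize}[leftmargin=3.5em]
\item[(C)] For every $x\in\mathcal X$, the law of $\rho(x,X)$ has no atom.
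\item[(GL)] There is a nondecreasing $h$ such that $|P_j(x)-P_j(z)|\le h\big(\mu(\bar B(x,\rho(x,z)))\big)$ for all $j,x,z$.
\item[(M)] There are $\alpha,c^*>0$ such that $\mu(\Delta\le t)\le c^*t^\alpha$ for all $t>0$.
\end{itemize}
For $r\in(0,1]$, define
\[
\psi_\alpha(r)=\begin{cases}r^{(1+\alpha)/2}&\text{if }\alpha<1,\\ r\log(e/r)&\text{if }\alpha=1,\\ r&\text{if }\alpha>1.\end{cases}
\]

\begin{theorem}\label{clup}
Assume (C), (GL) and (M), and let $1\le m\le n$. Let $U$ be the minimum of $m$ independent uniform variables on $[0,1]$. There is $C$, depending only on $K$, $\alpha$ and $c^*$, such that
\[
\mathcal E_{n,m}\le C\big\{\EE[h(U)^{1+\alpha}]+\psi_\alpha(m/n)\big\}.
\]
\end{theorem}

If $h^{1+\alpha}$ is concave, the first term is at most $h(1/m)^{1+\alpha}$ by Jensen's inequality. If $h(s)=C_0s^\gamma$, it is $O(m^{-\gamma(1+\alpha)})$ because $\PP(U>u)\le e^{-mu}$. The bound is attained in the usual range $\alpha\gamma\le1$.

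\begin{theorem}\label{cllow}
Let $\alpha,\gamma>0$ with $\alpha\gamma\le1$. There are $c,C_0>0$, depending only on $\alpha$ and $\gamma$, with the following properties. Call a binary classification problem on a separable metric space admissible if it satisfies (C), (GL) with $h(s)=C_0s^\gamma$, and (M) with $c^*=2^\alpha$.
\begin{enumerate}[label=(\alph*)]
\item For all $1\le m\le n$, some admissible problem has $\mathcal E_{n,m}\ge c\,\{m^{-\gamma(1+\alpha)}+\psi_\alpha(m/n)\}$.
\item If $\alpha\ge1$, $m_n\to\infty$ and $m_n/n\to0$, then there is a single admissible problem for which
\[
\limsup_{n\to\infty}\ (n/m_n)^{(1+\alpha)/2}\,\mathcal E_{n,m_n}=\infty.
\]
\end{enumerate}
\end{theorem}

With the best choice of $m$, the worst-case excess risk of Proto-NN is therefore of order
\[
n^{-\frac{\gamma(1+\alpha)}{2\gamma+1}}\ \ (\alpha<1),\qquad
\Big(\frac{\log n}n\Big)^{\frac{2\gamma}{2\gamma+1}}\ \ (\alpha=1),\qquad
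n^{-\frac{\gamma(1+\alpha)}{\gamma(1+\alpha)+1}}\ \ (\alpha>1),
\]
whereas $k$-NN achieves the first of these rates for every $\alpha$ \cite{CD,GW}. To contradict \eqref{conj}, apply part (b) with $\gamma=1/(1+\alpha)$ and $m_n=\lceil n^{1/(2\gamma+1)}\rceil$. Then $h^{1+\alpha}$ is concave and the two terms of \eqref{conj} have the same order.

The margin condition of \cite{GKW} is slightly weaker than (M), since it allows $\mu(\Delta=0)>0$. Our counterexamples satisfy both conditions. Under the weaker one, we prove \eqref{conj} for $\alpha<1$ up to a logarithm, whose sharpness we do not address.

\begin{proposition}\label{weak}
Let $K=2$ and $1\le m\le n$. Assume (C), (GL), and $\mu(0<\Delta\le t)\le c^*t^\alpha$ for all $t>0$. There is $C$, depending only on $\alpha$ and $c^*$, such that
\[
\mathcal E_{n,m}\le C\big\{h\big(\min(1,\log(n)/m)\big)^{1+\alpha}+\psi_\alpha(m/n)\big\}.
\]
\end{proposition}

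The threshold $\alpha=1$ arises because, in a general metric space, a fixed proportion of the cells can be tiny. The geometry of Section \ref{s3} rules this out. Indeed, take labels $\pm1$, assume (XZ), (L) and (M) with $\alpha<3$, and let $m\asymp n^{d/(d+2)}$. Corollary \ref{moments} with $1+\alpha<q<4$ and Markov's inequality give
\[
\mathcal E_{n,m}\le\int|g|\min\big(1,Cn^{-q/(d+2)}|g|^{-q}\big)\,d\mu=O\big(n^{-(1+\alpha)/(d+2)}\big),
\]
which is the rate of Audibert and Tsybakov \cite{AT}.

\section*{Mathematical proofs}

In the regression proofs we write $p=\mu(\V(x))$. On $\{N\ge1\}$ we have $\hat g_\V(x)-g(x)=W+\mathsf B$, where
\[
W=\frac1N\sum_{i=1}^n\big(Y_i-g(X_i)\big)\ind_{\V(x)}(X_i),\qquad
\mathsf B=\frac1N\sum_{i=1}^n\big(g(X_i)-g(x)\big)\ind_{\V(x)}(X_i).
\]
Under (XZ), the prototypes are almost surely distinct, $x$ almost surely has a unique nearest prototype, and bisecting hyperplanes have no mass. Hence $p$ is also the mass of the closed convex Voronoi cell of that prototype in $\R^d$.

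\subsection*{Proof of Theorem \ref{device}}

Given $\V$, the variable $N$ is binomial with parameters $n$ and $p$. For $0<\theta\le1$ we have $1-e^{-\theta}\ge\theta/2$. With $\tau=n\theta/(2m)$, it follows from \eqref{tail} that
\begin{equation}\label{laplace}
\EE e^{-\theta N}\le\EE e^{-\tau mp}=\int_0^\infty\tau e^{-\tau t}\,\PP(mp\le t)\,dt\le A\Gamma(a+1)\Big(\frac{2m}{n\theta}\Big)^a.
\end{equation}
Given $\V$ and $X_1,\dots,X_n$, the noises are independent and sub-Gaussian, so $W$ is sub-Gaussian with parameter $\sigma^2/N$ when $N\ge1$. Therefore
\[
\PP\big(N=0\ \text{ or }\ |W|>\sigma\sqrt{2\theta}\big)\le2\,\EE e^{-\theta N}\le\Big(\frac{A_0m}{n\theta}\Big)^a.
\]
Take $\theta=A_0m/(n\delta^{1/a})\le1$ and use $|\mathsf B|\le L(\V(x))\rad(x)$. \qed

\subsection*{Proof of Proposition \ref{small}}

Set $s=t/m$.

\smallskip
\noindent\textit{Step 1: upper bound in the general case.} If $s>c_1D^d/2$, then $t$ is bounded below and there is nothing to prove. Otherwise put $r_s=(2s/c_1)^{1/d}\le D$ and $\ell=m^{-1/d}$, and let $H(z,u,r)$ and $R(z,u)$ be as in Lemma \ref{half}.

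Suppose that $p\le s$, and let $z$ be the prototype nearest to $x$. Some other prototype $z'$ lies in $B(z,2r_s)$, since otherwise the cell would contain $B(z,r_s)$, which has mass at least $2s$. (This inscribed ball is also used in \cite{BPS}.) Let $u=(z-z')/\|z-z'\|$ and $R=R(z,u)$. Every $y$ with $\langle y-z,u\rangle\ge0$ is closer to $z$ than to $z'$. So if no third prototype lies in $B(z,2r)$, the cell contains the half-ball $H(z,u,r)$. By the definition of $R$, either $R=\ell$ or a third prototype lies in $\bar B(z,2R)$.

Fix the indices and the positions of $z$ and $z'$. The other $m-2$ prototypes must avoid $B(x,\|x-z\|)$, whose mass $v$ is at least $c_1\|x-z\|^d$. If $R=\ell$, we bound the probability of this by $(1-v)^{m-2}=mR^d(1-v)^{m-2}$. If $R<\ell$, one of them must also fall in $\bar B(z,2R)$, and the probability is at most $mc_2(2R)^d(1-v)^{m-3}$. Both quantities are at most $CmR^de^{-c_1m\|x-z\|^d}$.

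Now sum over the two indices and write $z'=z-\varrho u$ in polar coordinates. Since $f\le M$ and $\int_0^{2r_s}\varrho^{d-1}d\varrho\le Cs$, we get
\[
\PP(p\le s)\le Cm^3s\int_{\mathbb S^{d-1}}\int R(z,u)^de^{-c_1m\|x-z\|^d}\,\mu(dz)\,du.
\]
Split the inner integral into the shells $(k-1)\ell\le\|x-z\|<k\ell$. By Lemma \ref{half}, it is at most
\[
\sum_{k\ge1}e^{-c_1(k-1)^d}\,Cs(k\ell)^d\le Cs/m.
\]
Hence $\PP(p\le s)\le Cm^2s^2=Ct^2$.

\smallskip
\noindent\textit{Step 2: upper bound in the interior case.} Let $z_0$ be the prototype nearest to $x$, and let $z_0+y_1,\dots,z_0+y_{d+1}$ be the $d+1$ other prototypes nearest to $z_0$, in increasing order of $\varrho_k=\|y_k\|$. Almost surely $y_1,\dots,y_d$ are linearly independent. Let $e_1,\dots,e_d$ be their Gram--Schmidt basis, and put $\Pi=\varrho_2\cdots\varrho_{d+1}$ and $w=x-z_0$.

By Lemma \ref{simplex}, the closed cell contains the simplex with vertices $z_0$ and $z_0-\varrho_{k+1}e_k/2$, $1\le k\le d$. Its volume is $\Pi/(2^dd!)$. The cell also contains the simplex obtained by replacing the vertex of index $k$ by $x$, which multiplies the volume by $2|\langle w,e_k\rangle|/\varrho_{k+1}$. All these simplices lie in $B(x,2D)$. The homothety with center $x$ and ratio $r_0/(2D)$ maps them into the intersection of the cell with $B(x,r_0)$, where $f\ge b$. With $\kappa=2^dd!\,(2D/r_0)^ds/b$, the event $\{p\le s\}$ therefore implies
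\[
\Pi\le\kappa\qquad\text{and}\qquad|\langle w,e_k\rangle|\le\frac{\kappa\varrho_{k+1}}{2\Pi}\quad(1\le k\le d).
\]
For fixed $y_1,\dots,y_{d+1}$, this confines $w$ to a box of volume $\kappa^d\Pi^{1-d}$.

Sum over the indices of the $d+2$ prototypes. The joint density of $(w,y_1,\dots,y_{d+1})$ is at most $M^{d+2}$. We integrate first in $w$ and then in polar coordinates in each $y_k$. The Jacobian $\prod_k\varrho_k^{d-1}$ cancels the factor $\Pi^{1-d}$, leaving
\[
\PP(p\le s)\le(mM)^{d+2}(dV_d)^{d+1}\kappa^d\,I,\qquad
I=\int_{0<\varrho_1\le\dots\le\varrho_{d+1},\ \Pi\le\kappa}\varrho_1^{d-1}\,d\varrho_1\cdots d\varrho_{d+1}.
\]
If $d=1$, then $I=\kappa^2/2$. Let $d\ge2$. Integration in $\varrho_1$ gives $\varrho_2^d/d$, and integration in $\varrho_{d+1}$ gives at most $\kappa/(\varrho_2\cdots\varrho_d)$. Each of $\varrho_3,\dots,\varrho_d$ lies in $[\varrho_2,\kappa\varrho_2^{1-d}]$, and $\varrho_2\le\kappa^{1/d}$. Thus
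\[
I\le\frac\kappa d\int_0^{\kappa^{1/d}}\varrho^{d-1}\big(\log(\kappa/\varrho^d)\big)^{d-2}\,d\varrho=\frac{(d-2)!}{d^2}\,\kappa^2.
\]
In both cases $\PP(p\le s)\le C(m\kappa)^{d+2}\le Ct^{d+2}$.

\smallskip
\noindent\textit{Step 3: lower bounds.} Let $t\le1$ and $r^d=c't/m$, with $c'$ a sufficiently small constant.

In the interior case, place the origin at $x$. Let $u_1,\dots,u_{d+1}$ be the unit vertices of a regular simplex, so that $\max_k\langle y,u_k\rangle\ge\|y\|/d$ for all $y$. Put $u_0=0$. Consider the event that each of the $d+2$ disjoint balls $B(ru_k,r/(4d))$ contains exactly one prototype $z_k$ and that $B(0,2r)$ contains no other. For small $c'$ we have $2r\le r_0$ and $m\mu(B(0,2r))\le1/2$, so this event has probability at least $c(mr^d)^{d+2}$. On it, $z_0$ is the prototype nearest to $x$, and every $y$ in its cell satisfies
\[
\frac{r\|y\|}{2d}\le\max_{k\ge1}\langle y,z_k-z_0\rangle\le\max_{k\ge1}\frac{\|z_k\|^2}2\le r^2.
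\]
Hence $p\le c_2(2dr)^d\le t/m$.

In the corner case, consider the event that $\bar B(0,3r\sqrt d)$ contains exactly two prototypes, $z_0\in[0,r]^d$ and $z_1\in[2r,3r]^d$. It has probability at least $c(mr^d)^2$. On it, every $y\in\V(0)$ has nonnegative coordinates, so $r\|y\|\le\langle y,z_1-z_0\rangle\le9dr^2/2$. Again $p\le t/m$. \qed

\subsection*{Proof of Proposition \ref{radius}}

Suppose that $y\in\V(x)$ and $r_k<\|y-x\|\le2r_k$, where $r_k=2^kr\le D$ and $k\ge0$. Since $x$ and $y$ have the same nearest prototype, one of them is at distance more than $r_k/2$ from every prototype. Fix a maximal $(r_k/4)$-separated subset of $S_X\cap\bar B(x,2r_k)$. It has at most $17^d$ points, by comparison of volumes. The ball of radius $r_k/4$ around one of them contains no prototype. With $v=c_1m(r/4)^d$, \eqref{ahl} gives
\[
\PP(\rad(x)>r)\le17^d\sum_{k\ge0}e^{-2^kv}.
\]
This is at most $2\cdot17^de^{-v}$ if $v\ge1$, and the latter bound exceeds $1$ if $v<1$. \qed

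\subsection*{Proof of Theorem \ref{main}}

By Proposition \ref{small}, Theorem \ref{device} applies with $\delta/2$ in place of $\delta$. By Proposition \ref{radius} and the bound $\rad(x)\le D$, we have $\rad(x)\le C\min(1,\log(2/\delta)/m)^{1/d}$ with probability at least $1-\delta/2$. \qed

\subsection*{Proof of Theorem \ref{lower}}

Here $\mathsf B\ge0$, and $W$ is conditionally normal with mean $0$ and variance $\sigma^2/N$. For (a), it suffices to obtain each term of $\mathcal R(\delta)$ separately, since the larger one is at least half of the sum.

\smallskip
\noindent\textit{Step 1: the variance term.} Let $m/n\le t\le1$. The two bounds of Proposition \ref{small} provide a constant $\eta>0$ such that $\PP(\eta t<mp\le t)\ge ct^a$. Put $\eta'=1-e^{-\eta}$ and condition on prototypes realizing this event. Then $N\ge1$ with probability at least $\eta'$. By Markov's inequality, $N>2nt/(\eta'm)$ with probability at most $\eta'/2$. Given $N\ge1$, we have $W\ge\sigma/\sqrt N$ with probability at least $0.15$. So for some constant $c_3\in(0,1]$,
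\[
\PP\Big(\gp(x)-g(x)\ge c\,\sigma\sqrt{m/(nt)}\Big)\ge c_3t^a.
\]
Take $t=(\delta/c_3)^{1/a}$, which lies in $[m/n,1]$ when $\delta\le c_3$ and $n\ge m\delta^{-1/a}$.

\smallskip
\noindent\textit{Step 2: the bias term.} Fix $\Lambda\ge3$ such that $c_1((\Lambda-1)/2)^d\ge2c_2$. For $\delta\le1/2$, set
\[
r^d=\frac1{4c_2\Lambda^d}\min\Big(1,\frac{\log(2/\delta)}m\Big).
\]
Then $mr^d\ge c$ and $c_2(\Lambda r)^d\le1/4$. In particular $\Lambda r\le D$, because $c_2D^d\ge1$. Consider the event that $B(x,\Lambda r)$ contains exactly one prototype and that it lies in $B(x,r)$. Its probability is at least
\[
c_1mr^d\exp(-2c_2\Lambda^dmr^d)\ge c\sqrt\delta.
\]
On this event the cell contains $B(x,(\Lambda-1)r/2)$, so $p\ge2c_2r^d\ge2\mu(B(x,r))$. Since $n\ge m$, we get $np\ge c$, and $N\ge1$ with conditional probability at least $c$. Given $N\ge1$, the fraction of the observations in the cell that lie outside $B(x,r)$ has mean at least $1/2$. It is thus at least $1/4$ with probability at least $1/3$, and in that case $\mathsf B\ge Lr/4$. Finally, $W\ge0$ with conditional probability at least $1/2$. The error is therefore at least $Lr/4$ with probability at least $c\sqrt\delta$, which exceeds $\delta$ when $\delta$ is small enough. This proves (a).

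\smallskip
\noindent\textit{Step 3: empty cells.} By Proposition \ref{small} with $t=m/n$, we have $p\le1/n$ with probability at least $c(m/n)^a$. In that case $N=0$ with conditional probability at least $(1-1/n)^n\ge1/4$, and then $\gp(x)=0$. This proves (b). \qed

\subsection*{Proof of Corollary \ref{moments}}

By \eqref{laplace}, $\PP(N\le k)\le e\,\EE e^{-N/k}\le C(km/n)^a$ for all real $k\ge1$. Hence $\PP(N=0)\le C(m/n)^a$, and the variable $n\ind_{\{N\ge1\}}/(mN)$ exceeds any $y>0$ with probability at most $Cy^{-a}$. Its moment of order $q/2<a$ is therefore bounded, and
\[
\EE\big[|W|^q\ind_{\{N\ge1\}}\big]\le C_q\sigma^q\,\EE\big[N^{-q/2}\ind_{\{N\ge1\}}\big]\le C_q\sigma^q(m/n)^{q/2}.
\]
Proposition \ref{radius} gives $\EE\rad(x)^q\le C_qm^{-q/d}$, and the error equals $|g(x)|$ on $\{N=0\}$. This proves the upper bound. The uniform statement follows because $g$ is bounded on $S_X$. For the last assertion, Theorem \ref{lower}(a) bounds the quantiles of the error from below. It shows that the moment of order $2a$ is at least $c\,\sigma^{2a}(m/n)^a\int_{(m/n)^a}^{c}d\delta/\delta$. \qed

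\subsection*{Proof of Theorem \ref{clup}}

As in \cite{GKW}, we compare the vote in each cell with the Bayes label of its nucleus. Let $Z(y)$ be the prototype nearest to $y$, and set
\[
\omega(y)=2h\big(\mu(\bar B(y,\rho(y,Z(y))))\big).
\]
By (C), $\omega(y)$ has the law of $2h(U)$ for every $y$. Put $\tau=\sqrt{m/n}$.

Fix the prototypes and a cell $V$ with nucleus $z$ and mass $p>0$. Let $i$ be a Bayes label at $z$, and put $G_j=\int_V(P_i-P_j)\,d\mu$. By (GL), on $V$ we have
\begin{equation}\label{osc}
\max_jP_j-P_i\le\omega,\qquad|\Delta-\Delta(z)|\le\omega,\qquad P_i-P_j\ge\Delta(z)-\omega\quad(j\ne i).
\end{equation}
Suppose that $G_j>0$. The label $j$ can win only if it receives at least as many votes as $i$. Let $\pi_i=\int_VP_i\,d\mu$ and $\pi_j=\int_VP_j\,d\mu$. By Chernoff's bound, this has probability at most
\[
\inf_{\theta\ge0}\big(1+\pi_i(e^{-\theta}-1)+\pi_j(e^\theta-1)\big)^n=\big(1-(\sqrt{\pi_i}-\sqrt{\pi_j})^2\big)^n\le e^{-nG_j^2/(2p)}.
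\]
The expected excess risk on $V$ is thus at most
\begin{equation}\label{cell}
\int_V\big(\max_jP_j-P_i\big)\,d\mu+\sum_{j:\,G_j>0}G_je^{-nG_j^2/(2p)}.
\end{equation}
We claim that each of the at most $K$ terms in \eqref{cell} is bounded by
\begin{equation}\label{claim}
\int_V(\tau+\omega)\,\ind_{\{\Delta\le3(\tau+\omega)\}}\,d\mu+\frac4{n\max(\Delta(z),\tau)}.
\end{equation}
For the first term, the integrand is at most $\omega$, and it is at least $\Delta$ wherever it is positive. For the term of index $j$, there are three cases.
\begin{itemize}
\item $\Delta(z)\le\tau$. The term is at most $\sqrt{p/n}\le p\tau+1/(n\tau)$, and $\Delta\le\tau+\omega$ on $V$.
\item $\Delta(z)>\tau$ and $G_j\ge p\Delta(z)/4$. The term is at most $p/(nG_j)\le4/(n\Delta(z))$.
\item $\Delta(z)>\tau$ and $G_j<p\Delta(z)/4$. By \eqref{osc}, $\int_V\omega\,d\mu>3p\Delta(z)/4$. Hence
\[
\int_V\omega\,\ind_{\{\omega>\Delta(z)/2\}}\,d\mu>p\Delta(z)/4>G_j,
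\]
and $\Delta\le3\omega$ wherever $\omega>\Delta(z)/2$.
\end{itemize}
This proves the claim.

Sum \eqref{claim} over the cells and take expectations. The law of $\omega(y)$ does not depend on $y$, and each nucleus has law $\mu$. So Fubini's theorem and (M) give
\[
\mathcal E_{n,m}\le K3^\alpha c^*\,\EE\big[(\tau+2h(U))^{1+\alpha}\big]+4K\tau^2\,\EE\frac1{\max(\Delta(X),\tau)}.
\]
It remains to note that $\tau^{1+\alpha}\le\psi_\alpha(\tau^2)$ and that
\begin{equation}\label{inv}
\tau^2\,\EE\frac1{\max(\Delta(X),\tau)}=\tau^2\int_\tau^\infty\frac{\mu(\Delta\le t)}{t^2}\,dt\le\tau^2\Big(1+c^*\int_\tau^1t^{\alpha-2}\,dt\Big)\le C\psi_\alpha(\tau^2).
\end{equation}
\qed

\subsection*{Proof of Theorem \ref{cllow}}

We use the problems of Lemma \ref{tree}. Here $c$ depends only on $\alpha$ and $\gamma$.

\smallskip
\noindent\textit{Step 1: the approximation term.} Choose $k\ge0$ with $2^{-k}\le m^{-\gamma}<2^{1-k}$. Then $m2^{-k\alpha}\ge2^{-\alpha}$, since $\alpha\gamma\le1$. Take $q_k=2\lceil m2^{-k\alpha}\rceil$, so that
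\[
\frac{w_0}{4(1+2^\alpha)m}\le p_k\le\frac1{4m}.
\]
Group the spikes of level $k$ into pairs with opposite signs. Give every other level one spike, and give all remaining segments the sign $+$. Since $2^{-k}\le C_0p_k^\gamma$, the problem is admissible.

With probability at least $1/2$, a given pair contains no prototype. All its points then have the same nearest prototype, so one of its two spikes is misclassified. Hence
\begin{equation}\label{bias}
\mathcal E_{n,m}\ge\frac{q_k}2\cdot\frac12\cdot2^{-k-1}p_k=\frac{w_k2^{-k}}{16}\ge c\,m^{-\gamma(1+\alpha)}.
\end{equation}

\noindent\textit{Step 2: the cost of one level.} Now give all segments the same sign. This yields two admissible problems with the same $\mu$. Say that level $k$ is \textit{tuned to $n$} if $q_k=\lceil n2^{-k(2+\alpha)}\rceil$. We claim that if level $k$ is tuned to $n$ and
\begin{equation}\label{range}
m\ge2,\qquad2^{k\alpha}\le m,\qquad4^k\le n/m,
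\end{equation}
then the expected excess risk on level $k$, averaged over the two signs, is at least $c(m/n)2^{k(1-\alpha)}$.

By \eqref{range}, $n2^{-k(2+\alpha)}\ge1$. Hence $w_04^k/(4n)\le p_k\le4^k/(2n)\le1/(2m)$, and also $mw_k\ge w_0$. Fix a spike of level $k$. The event that it contains exactly one prototype, and that the hub of level $k$ contains at least one, has probability at least
\[
mp_k(1-p_k)^{m-1}\big(1-(1-w_k/2)^{m-1}\big)\ge c\,mp_k.
\]
On this event the spike is exactly one Voronoi cell. Indeed, its points are within distance $1$ of its prototype and at distance at least $3$ from the others. Every point outside the spike is strictly closer to a prototype of the hub than to that of the spike.

The label of this cell depends only on the variables $Y_l\ind_{\{X_l\in\text{spike}\}}$, $l\le n$. With $\Delta_k=2^{-k-1}$, the Kullback--Leibler divergence between their joint laws under the two signs is
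\[
np_k\Delta_k\log\frac{1+\Delta_k}{1-\Delta_k}\le4np_k\Delta_k^2\le\frac12.
\]
By Pinsker's inequality the total variation distance is at most $1/2$. The label is therefore wrong with probability at least $1/4$, on average over the sign. A wrong label costs $\Delta_kp_k$. Summing over the spikes gives at least $c\,q_kmp_k^2\Delta_k\ge c(m/n)2^{k(1-\alpha)}$, as claimed.

\smallskip
\noindent\textit{Step 3: proof of (a).} It suffices to attain each of the two terms up to a constant. If $m=1$, \eqref{bias} is enough because $\psi_\alpha\le1$. Let $m\ge2$ and $r=m/n$, and tune every level to $n$. By Step 2, one of the two signs gives
\begin{equation}\label{var}
\mathcal E_{n,m}\ge c\,r\sum_{k\ge0:\ 2^k\le\min(m^{1/\alpha},\,r^{-1/2})}2^{k(1-\alpha)}.
\end{equation}
This is at least $c\,\psi_\alpha(r)$ if $\alpha>1$ or if $r^{-1/2}\le m^{1/\alpha}$. In the remaining case, $\alpha\le1$ and $\sqrt r<m^{-1/\alpha}\le m^{-\gamma}$. If $\alpha<1$, then $\psi_\alpha(r)\le m^{-\gamma(1+\alpha)}$ and \eqref{bias} is enough. If $\alpha=1$, then
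\[
\psi_1(r)=2r\log m+m^{-2}\psi_1(rm^2)\le2r\log m+m^{-2\gamma},
\]
and these two terms are attained by \eqref{var} and \eqref{bias} respectively.

\smallskip
\noindent\textit{Step 4: proof of (b).} Choose $n_0<n_1<\cdots$ such that \eqref{range} holds for $(n,m)=(n_l,m_{n_l})$ and all $k\in[2^l,2^{l+1})$. Tune these $2^l$ levels to $n_l$, and set $q_0=1$. This defines a single space and a single $\mu$. Since $\alpha\ge1$, \eqref{range} implies $(m/n)2^{k(1-\alpha)}\ge(m/n)^{(1+\alpha)/2}$. By Step 2, the excess risk at $n=n_l$, averaged over the two signs, is at least $c\,2^l(m_n/n)^{(1+\alpha)/2}$. One of the two signs therefore has the required property. \qed

\subsection*{Proof of Proposition \ref{weak}}

We keep the notation of the proof of Theorem \ref{clup}, but now take
\[
\tau=\max\big\{\sqrt{m/n},\ 4h(\min(1,\log(n)/m))\big\}.
\]
The set $F=\{\omega>\tau/2\}$ satisfies $\EE\mu(F)\le\PP(U>\log(n)/m)\le1/n$. Put $\varphi=\mu(V\cap F)$. The excess risk on $V$ is always at most $\int_V\Delta\,d\mu$.

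If $\Delta(z)\le\tau$, this is at most $\varphi+2\tau\mu(V\cap\{0<\Delta\le2\tau\})$. Suppose that $\Delta(z)>\tau$, and let $j$ be the label other than $i$. On $V\setminus F$ we have $\Delta(z)/2\le P_i-P_j\le3\Delta(z)/2$. If $\varphi\ge p\Delta(z)/8$, the excess risk on $V$ is at most $3p\Delta(z)/2+\varphi\le13\varphi$. Otherwise $G_j\ge(p-\varphi)\Delta(z)/2-\varphi\ge p\Delta(z)/4$, and \eqref{cell} is at most $\varphi+4/(n\Delta(z))$. Summing over the cells,
\[
\mathcal E_{n,m}\le\frac{13}n+c^*(2\tau)^{1+\alpha}+\frac{4m}n\,\EE\frac{\ind_{\{\Delta(X)>0\}}}{\max(\Delta(X),\sqrt{m/n})}.
\]
The last term is bounded as in \eqref{inv}, and $1/n\le\psi_\alpha(m/n)$. \qed

\section{Auxiliary results and technical lemmas}

The first lemma says that few points of the support have an almost empty half-ball in a given direction. Each such point lies next to a hole in the support, and each hole accounts for mass at most $s$. The extreme-point argument in the proof is in the spirit of Stone's cone lemma \cite{Stone}.

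\begin{lemma}\label{half}
Assume (XZ). Let $\ell>0$, $0<s\le c_1D^d/2$ and $\|u\|=1$. Define
\[
H(z,u,r)=\{y\in B(z,r):\langle y-z,u\rangle\ge0\},\qquad
R(z,u)=\max\{r\in[0,\ell]:\mu(H(z,u,r))\le s\}.
\]
Then, for all $x\in\R^d$ and $T\ge\ell$,
\[
\int_{B(x,T)}R(z,u)^d\,\mu(dz)\le CsT^d.
\]
\end{lemma}

\begin{proof}
The mass $\mu(H(z,u,r))$ is continuous in $(z,u,r)$, so $R$ is well defined and measurable. Write $R(z)=R(z,u)$ and $r_s=(2s/c_1)^{1/d}$. By \eqref{ahl}, the points with $R(z)\le32r_s$ contribute at most $CsT^d$. Let $Q$ be the set of the other points of $S_X\cap B(x,T)$.

For $z\in Q$, put $\zeta=z+R(z)u/8$ and $O(z)=B(\zeta,R(z)/32)$. The ball $B(\zeta,R(z)/8)$ lies in $H(z,u,R(z))$, so its mass is at most $s$. A ball of radius $r_s$ centered in $S_X$ has mass at least $2s$. Hence $\dist(\zeta,S_X)\ge R(z)/8-r_s\ge3R(z)/32$. Every $w\in O(z)$ therefore satisfies $\dist(w,S_X)\ge R(z)/16$ and
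\[
\|w-z\|\le\tfrac5{32}R(z)\le\tfrac52\dist(w,S_X).
\]

Fix $w$ and let $Q_w=\{z\in Q:w\in O(z)\}$. For $z,z'\in Q_w$ we have $\|w-z'\|\le\frac52\dist(w,S_X)\le\frac52\|w-z\|$, so $\|z-z'\|\le\frac{35}{64}R(z)<R(z)$. Consequently, for every $z\in Q_w$,
\[
\{z'\in Q_w:\langle z',u\rangle\ge\langle z,u\rangle\}\subset H(z,u,R(z)),
\]
and this set has mass at most $s$. Choose $z$ minimizing $\langle z,u\rangle$ on $Q_w$, or follow a minimizing sequence if the infimum is not attained. This gives $\mu(Q_w)\le s$.

Finally, $Q_w$ is empty unless $w\in B(x,2T)$. By Fubini's theorem,
\[
\frac{V_d}{32^d}\int_QR(z)^d\,\mu(dz)=\int_Q\lambda(O(z))\,\mu(dz)=\int\mu(Q_w)\,dw\le sV_d(2T)^d.\qedhere
\]
\end{proof}

The second lemma places a simplex inside any Voronoi cell.

\begin{lemma}\label{simplex}
Consider the points $0,y_1,\dots,y_J$ of $\R^d$, where $J\ge d+1$ and $\varrho_k=\|y_k\|$ is nondecreasing. Suppose that $y_1,\dots,y_d$ are linearly independent, with Gram--Schmidt basis $e_1,\dots,e_d$. Then the closed Voronoi cell of $0$ contains $-\varrho_{k+1}e_k/2$ for every $k\le d$.
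\end{lemma}

\begin{proof}
Let $v=-\varrho_{k+1}e_k/2$. We must check that $\langle v,y_i\rangle\le\varrho_i^2/2$ for all $i$. The inner product is zero for $i<k$ and negative for $i=k$. For $i>k$, it is at most $\varrho_{k+1}\varrho_i/2\le\varrho_i^2/2$.
\end{proof}

The last lemma provides the examples for Theorem \ref{cllow}. They are chains of hedgehog spaces. A hedgehog is used in \cite{GPWW} for a different purpose, namely to show that $k$-NN regression can be inconsistent.

\begin{lemma}\label{tree}
Let $\alpha\gamma\le1$, and let $(q_k)_{k\ge0}$ be positive integers. Level $k$ consists of a hub $\{(k,0,v):0\le v\le1\}$ and of $q_k$ spikes $\{(k,i,v):3\le v\le4\}$, $1\le i\le q_k$. Let $\mathcal X$ be the union of these segments, with
\[
\rho\big((k,i,v),(k',i',v')\big)=\begin{cases}|v-v'|&\text{if }(k,i)=(k',i'),\\ v+v'+20|k-k'|&\text{otherwise.}\end{cases}
\]
Put $w_k=(1-2^{-\alpha})2^{-k\alpha}$. Let $\mu$ be uniform on each segment, with mass $w_k/2$ on the hub of level $k$ and mass $p_k=w_k/(2q_k)$ on each of its spikes. Give each segment a sign, and on level $k$ set $P_1=1-P_2=(1\pm2^{-k-1})/2$ according to that sign. Let $C_0=(4(1+2^\alpha)/w_0)^\gamma$. If $2^{-k}\le C_0p_k^\gamma$ for every level $k$ that carries both signs, then the problem is admissible.
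\end{lemma}

\begin{proof}
The function $\rho$ is the restriction of the path metric of a tree, and $\mathcal X$ is separable. A sphere meets each segment in at most two points, which gives (C). On level $k$ we have $\Delta=2^{-k-1}$, and $\sum_{l\ge k}w_l=2^{-k\alpha}$. This gives (M) with $c^*=2^\alpha$.

To check (GL), let $x$ and $z$ lie on levels $k$ and $k'$, and let $E=\bar B(x,\rho(x,z))$. Suppose first that $k\ne k'$, and put $l=\min(k,k')$. The ball $E$ contains all of level $l$ if $k=l$, and all of level $l+1$ if $k>l$. Thus $\mu(E)\ge w_{l+1}$, and since $\gamma\le1/\alpha$,
\[
|P_1(x)-P_1(z)|\le2^{-l-1}=(w_{l+1}/w_0)^{1/\alpha}\le(w_{l+1}/w_0)^\gamma\le C_0\,\mu(E)^\gamma.
\]
Suppose next that $k=k'$ and $P_1(x)\ne P_1(z)$. Then $x$ and $z$ lie on different segments, so $\rho(x,z)\ge3$ and $E$ contains the segment of $x$. Hence $|P_1(x)-P_1(z)|=2^{-k-1}\le C_0p_k^\gamma\le C_0\,\mu(E)^\gamma$.
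\end{proof}

\end{document}
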